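\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{sing\,supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Surjectivity of convolution operators]{Surjectivity of convolution operators on harmonic $NA$ groups and non-trapping manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification} 43A85, 43A90, 58J47, 46F10}

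\begin{abstract}
On a harmonic $NA$ group, and on any simply connected noncompact harmonic manifold, convolution with a radial distribution of compact support is shown to be onto on all smooth functions, and on all distributions, exactly when the spherical transform is slowly decreasing. For smooth functions this criterion holds on every open set, and we give its counterpart for local Sobolev spaces. More generally, for functions of the Laplacian with finite propagation speed, we determine all open subsets of complete Riemannian manifolds on which the criterion is valid. For smooth functions they are the non-trapping sets. For distributions the set must be the whole manifold, which must be non-trapping and geodesically pseudoconvex. We apply the results to find the exact range of the spherical mean operators.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

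Every $\mu\in\E'(\R^n)$ defines a convolution operator $c_\mu:f\mapsto f*\mu$. A basic problem is to decide when $c_\mu f=g$ can be solved for every smooth function $g$, or for every distribution $g$. Its study began with the work of Ehrenpreis \cite{Ehr54} and Malgrange \cite{Mal} on differential operators. For general $\mu$ the answer is a lower bound on the Fourier transform $\widehat\mu$.

\begin{definition}
An entire function $F$ on $\mathbb C^n$ is \emph{slowly decreasing} if, for some $A>0$ and all $\xi\in\R^n$,
\[
\sup\{|F(\zeta)|:\ |\zeta-\xi|\le A\log(2+|\xi|)\}\ge (A+|\xi|)^{-A}.
\]
\end{definition}

\begin{theorem}[\cite{Ehr60}]\label{thm:Ehr}
For $\mu\in\E'(\R^n)$, slow decrease of $\widehat\mu$ is equivalent to each of the following: $c_\mu$ is onto on $\E(\R^n)$; it is onto on $\D'(\R^n)$; it has a fundamental solution; it is a topological embedding of $\D(\R^n)$ into itself.
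\end{theorem}

On noncompact symmetric spaces the role of $\widehat\mu$ is played by the spherical transform $\widetilde\mu$. Christensen, Gonzalez and Kakehi \cite{CGK} proved that its slow decrease gives surjectivity on smooth functions. Gonzalez, Wang and Kakehi \cite{GWK} proved the converse, and the equivalence with the existence of a fundamental solution.

The harmonic $NA$ groups of Damek and Ricci \cite{DR} are in general not symmetric. On these groups Papageorgiou \cite{Pap} showed, for radial $\mu$, that slow decrease of $\widetilde\mu$ is necessary for surjectivity on $\E(NA)$, and that it characterizes surjectivity on the subspace of $\mathfrak v$-radial functions. These are the functions invariant under rotations of the first layer $\mathfrak v$ of $N$; the restriction is inherited from the Paley--Wiener theorem of Camporesi \cite{Cam}. On general harmonic manifolds, the case of differential operators was studied by Brammen \cite{Bra}.

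Our first result removes the symmetry assumption on the functions, gives all the equivalences of Theorem \ref{thm:Ehr}, and holds on arbitrary open sets. For an open subset $\Omega$ of a complete Riemannian manifold and $r\ge0$, put
\[
\Omega_r=\{x:\ \overline B(x,r)\subset\Omega\}.
\]

\begin{theorem}\label{thm:main}
Let $X$ be a harmonic $NA$ group or, more generally, a simply connected noncompact harmonic manifold of dimension $n\ge2$. Let $\mu\in\E'(X)$ be nonzero and radial about $o\in X$, and let $r$ be the radius of the smallest closed ball about $o$ containing $\supp\mu$. Let $\Omega\subset X$ be any open set with $\Omega_r\ne\emptyset$. The following are equivalent:
\begin{itemize}
\item[(a)] $\widetilde\mu$ is slowly decreasing;
\item[(b)] $c_\mu(\E(X))=\E(X)$;
\item[(c)] $c_\mu(\D'(X))=\D'(X)$;
\item[(d)] $S*\mu=\delta_o$ for some $S\in\D'(X)$;
\item[(e)] $c_\mu$ is a topological embedding of $\D(X)$ into itself;
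\item[(f)] $c_\mu(\E(\Omega))=\E(\Omega_r)$.
\end{itemize}
In contrast, if $r>0$ and $\Omega\neq X$, then $c_\mu(\D'(\Omega))\ne\D'(\Omega_r)$.
\end{theorem}

No convexity or boundary regularity is required in (f). The same is true of the following version for Sobolev spaces.

\begin{theorem}\label{thm:sob}
In the setting of Theorem \ref{thm:main}, let $s,m\in\R$. Then $c_\mu(H^s_\loc(\Omega))=H^{s+m}_\loc(\Omega_r)$ if and only if $F=\widetilde\mu$ satisfies
\begin{equation}\label{eq:sob}
\sup_{\eta\in[\xi-1,\xi+1]}|F(\eta)|\asymp(1+|\xi|)^{-m},\qquad \xi\in\R .
\end{equation}
\end{theorem}

One may then ask on which spaces the criterion of Ehrenpreis is true. The question makes sense on any complete connected Riemannian manifold $M$ of dimension $n\ge2$. Fix $\rho\ge0$ and put $L=-\Delta-\rho^2$. For a nonzero even $\nu\in\E'(\R)$, set
\[
T_\nu=\widehat\nu(\sqrt L)=\int_\R\cos(t\sqrt L)\,d\nu(t),\qquad r=r(\nu)=\max\supp\nu .
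\]
This operator takes distributions on $\Omega$ to distributions on $\Omega_r$. On a harmonic manifold, $c_\mu=T_\nu$ with $\nu$ the Abel transform of $\mu$ (Lemma \ref{lem:abel}).

\begin{definition}
An open set $\Omega\subset M$ is \emph{non-trapping} if no compact subset of $\Omega$ contains a complete geodesic. The manifold $M$ is \emph{pseudoconvex} if, for every compact set $K$, the geodesic segments with both endpoints in $K$ all lie in one compact set.
\end{definition}

\begin{theorem}\label{thm:riem}
Let $\Omega\subset M$ be open and nonempty, and let $\nu$ range over the nonzero even elements of $\E'(\R)$ for which $\Omega_r\neq\emptyset$, where $r=r(\nu)$.
\begin{itemize}
\item[(i)] If $T_\nu(\D'(\Omega))\supset\D(\Omega_r)$, then $\widehat\nu$ is slowly decreasing.
\item[(ii)] One has $T_\nu(\E(\Omega))=\E(\Omega_r)$ for every $\nu$ with $\widehat\nu$ slowly decreasing if and only if $\Omega$ is non-trapping.
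\item[(iii)] One has $T_\nu(\D'(\Omega))=\D'(\Omega_r)$ for every $\nu$ with $\widehat\nu$ slowly decreasing if and only if $\Omega=M$ and $M$ is non-trapping and pseudoconvex.
\end{itemize}
\end{theorem}

For example, the criterion holds for both $\E(M)$ and $\D'(M)$ on every simply connected manifold without conjugate points. For smooth functions, it holds on an open subset of the round sphere exactly when that subset contains no great circle. In Theorems \ref{thm:main} and \ref{thm:sob} the kernel $\mu$ remains radial; otherwise the spherical transform does not determine $c_\mu$.

The proofs use the wave equation in place of the Helgason--Fourier transform, since $T_\nu$ acts on waves as convolution with $\nu$ in time. Writing functions of the Laplacian through the wave equation is the method of Cheeger, Gromov and Taylor \cite{CGT}, and Peyerimhoff and Samiou \cite{PS} used waves to study the Abel transform. Our two geometric conditions are modelled on those of Duistermaat and H\"ormander \cite[Section 6.3]{DH} for operators of real principal type. The functional analytic scheme is that of Malgrange and H\"ormander \cite{H2}.

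Section \ref{sec:prelim} collects the tools. Section \ref{sec:supp} shows how $T_\nu u$ controls the support and the singularities of $u$. The sufficiency statements are proved in Section \ref{sec:suff} and the necessity statements in Section \ref{sec:nec}. Section \ref{sec:mean} treats averages over spheres.

We write $A\lesssim B$ for an inequality up to a constant factor, $A\asymp B$ for a two-sided one, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The symbols $\E,\D,\E',\D'$ have their usual meaning. For compact $K$, the spaces $\D(K)$ and $\E'(K)$ consist of the elements supported in $K$. Geodesics have unit speed, and $d(x,\emptyset)=\infty$.

\section{Preliminaries}\label{sec:prelim}

From now on $M$, $L$, $\nu$ and $r$ are as above, and $\Omega\subset M$ is open with $\Omega_r\ne\emptyset$.

\subsection{Functions of the Laplacian}
We refer to \cite{Che,CGT} for the facts recalled here. For $f\in\E(M)$, the function $w(t)=C(t)f=\cos(t\sqrt L)f$ is the unique solution of
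\[
(\partial_t^2+L)w=0,\qquad w(0)=f,\qquad \partial_tw(0)=0 .
\]
It vanishes at $x$ for $|t|<d(x,\supp f)$. By definition, $T_\nu f(x)=\langle\nu,C(\cdot)f(x)\rangle$. The identity $2C(t)C(t')=C(t+t')+C(t-t')$ gives
\begin{equation}\label{eq:intertwine}
C(t)T_\nu f=(\nu*C(\cdot)f)(t).
\end{equation}
The operator $T_\nu$ is its own transpose, so it extends to $\D'(M)$. It enlarges supports by at most $r$. Hence it maps $\E(\Omega)\to\E(\Omega_r)$ and $\D'(\Omega)\to\D'(\Omega_r)$, with transposes $T_\nu:\E'(\Omega_r)\to\E'(\Omega)$ and $T_\nu:\D(\Omega_r)\to\D(\Omega)$.

Let $H^s=H^s(M)$ have the norm $\|u\|_s=\|(1-\Delta)^{s/2}u\|_{L^2}$. Locally this is the usual Sobolev space. The spectrum of $\sqrt L$ lies in $\Sigma=[0,\infty)\cup i[0,\rho]$, and on $H^s$ the operator $T_\nu$ is the spectral multiplier $\widehat\nu(\sqrt L)$. Thus the operators $T_\nu$ commute with each other and with $\Delta$. If $|\widehat\nu(\xi)|\lesssim\langle\xi\rangle^\kappa$ on $\R$, then $T_\nu:H^s\to H^{s-\kappa}$ is bounded.

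Fix an even $\psi\in\D((-1,1))$ of integral one, and let $R_\eps=\widehat\psi(\eps\sqrt L)$. This operator is smoothing, commutes with $T_\nu$ and enlarges supports by at most $\eps$. As $\eps\to0$, $R_\eps u\to u$ in $\D'(M)$, and in $H^s$ if $u\in H^s$.

We need the following form of Tataru's uniqueness theorem.

\begin{theorem}[{\cite{Tat}; see \cite[Theorem 3.21]{LL}}]\label{thm:tat}
Let $w$ be a smooth solution of $(\partial_t^2+L)w=0$ on $\R\times M$ which vanishes on $(-T,T)\times\omega$, where $\omega$ is a neighbourhood of $x$. Then $w(0,y)=0$ whenever $d(x,y)<T$.
\end{theorem}

\subsection{Harmonic manifolds}
A complete manifold is harmonic if its volume density in geodesic polar coordinates is a function $\Theta$ of the radius alone. Let $X$ be as in Theorem \ref{thm:main}; for the following facts see \cite{PS}.

The manifold $X$ has no conjugate points, so all its geodesics minimize length. Therefore $X$ is pseudoconvex and all its open subsets are non-trapping. A Busemann function $b$ with $b(o)=0$ is smooth, $|\nabla b|=1$, and $\Delta b$ is a constant $2\rho\ge0$. We use this $\rho$ to define $L$. On $NA$ one may take $b(na)=-\log a$, and $2\rho$ is the homogeneous dimension of $N$.

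Let $\mathcal M_tf(x)$ be the mean of $f$ over the sphere of radius $t$ about $x$, and put $\tau_xf(y)=\mathcal M_{d(o,y)}f(x)$. The operator $\tau_x$ is continuous on $\E(X)$, is a contraction on $L^2(X)$, and commutes with $\Delta$. By uniqueness in the Cauchy problem it commutes with $C(t)$, hence with every $T_\nu$. A distribution $\mu\in\E'(X)$ is radial if $\mu\circ\tau_o=\mu$. In that case
\[
c_\mu f(x)=f*\mu(x)=\mu(\tau_xf),\qquad \widetilde\mu(\lambda)=\mu(\varphi_\lambda),
\]
where $\varphi_\lambda=\tau_o(e^{(-i\lambda-\rho)b})$ is the radial solution of $L\varphi=\lambda^2\varphi$ with $\varphi(o)=1$. On $NA$ this is the group convolution. The Abel transform $\mathcal A\mu\in\E'(\R)$ and its dual are
\[
\mathcal A\mu(h)=\mu(\mathcal A^*h),\qquad \mathcal A^*h=\tau_o\big(e^{-\rho b}\,h(b)\big).
\]
Thus $\widehat{\mathcal A\mu}=\widetilde\mu$, and $\mathcal A\mu$ is even. By \cite[Theorem 3.8]{PS}, $\mathcal A^*$ is a bijection from the even smooth functions on $\R$ onto the radial smooth functions on $X$.

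\begin{lemma}\label{lem:abel}
If $\nu=\mathcal A\mu$, then $c_\mu=T_\nu$, and $r(\nu)$ is the number $r$ of Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Given $f\in\E(X)$ and $x\in X$, write $\tau_xf=\mathcal A^*h$ with $h$ even. Since $L(e^{-\rho b}h(b))=-e^{-\rho b}h''(b)$, we have
\[
C(t)\big(e^{-\rho b}h(b)\big)=\tfrac12e^{-\rho b}\big(h(b+t)+h(b-t)\big).
\]
Hence $C(t)f(x)=C(t)\tau_xf(o)=h(t)$, and $T_\nu f(x)=\nu(h)=\mu(\tau_xf)$. The bound $|b|\le d(o,\cdot)$ gives $r(\nu)\le r$, and the identity $\mu(f)=T_\nu f(o)$ gives $r\le r(\nu)$.
\end{proof}

\subsection{Propagation of singularities}
We regard wave front sets as subsets of the unit cosphere bundle $S^*M$. Let $\Phi_t$ be the geodesic flow and $\gamma_p(t)$ the base point of $\Phi_tp$. We say that $u$ is $H^s$ at $p$ if $Au\in H^s_\loc$ for some $A$ which is elliptic at $p$ and belongs to the class $\Psi^0$ of pseudodifferential operators of order zero.

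Each microlocal argument below involves only a compact part of $M$ and a bounded interval of time. A neighbourhood of that part is isometric to an open subset of a closed manifold. By finite propagation speed, \emph{we may and do assume that $M$ is closed in these arguments}.

Let then $P=\sqrt{\max(L,0)}$ and $U(t)=e^{itP}$. The operator $P$ is pseudodifferential, with principal symbol $|\xi|$. Modulo smoothing operators of finite rank, which depend smoothly on $t$,
\[
2C(t)=U(t)+U(-t),\qquad T_\nu=\widehat\nu(P)=\int U(t)\,d\nu(t).
\]
Egorov's theorem \cite[Chapters VIII and XII]{Tay} gives the first two of the following properties, and the third follows from the second.
\begin{itemize}
\item[(P1)] $U(t)u$ is $H^s$ at $p$ if and only if $u$ is $H^s$ at $\Phi_tp$.
\item[(P2)] Let $A,B\in\Psi^0$ and let $J$ be an open interval. If $\Phi_t(\WF'A)$ misses $\WF(u)$ for all $t\in J$, then $AU(t)u$ is smooth on $J\times M$. If it misses $\WF'B$ for all $t\in J$, then $AU(t)B$ has a kernel which is smooth on $J\times M\times M$.
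\item[(P3)] If $\Phi_tp\notin\WF(u)$ for $|t|\le r$, then $p\notin\WF(T_\nu u)$.
\end{itemize}

Let $e_j$ be an orthonormal basis of eigenfunctions of $L$, with $Pe_j=\lambda_je_j$. For a function $h$ of $t\in\R$ with values in $\D'(M)$, put $h_j(t)=(h(t),e_j)$ and
\[
\|h\|_{\sigma,s}^2=\sum_j\langle\lambda_j\rangle^{2s}\|h_j\|^2_{H^\sigma(\R)} .
\]
This is an equivalent norm on $H^\sigma(\R;H^s(M))$. For $\chi\in\D(\R)$ we have $\|\chi(t)e^{i\lambda t}\|_{H^\sigma}\lesssim\langle\lambda\rangle^\sigma$. As every $A\in\Psi^0$ is bounded on $H^s$, it follows that
\begin{equation}\label{eq:mixed}
\|\chi AU(\cdot)u\|_{\sigma,s}\lesssim\|u\|_{s+\sigma},\qquad \sigma,s\in\R.
\end{equation}

\subsection{Convolution on the line}

\begin{lemma}\label{lem:line}
Let $\widehat\nu$ be slowly decreasing and let $I$ be a compact interval.
\begin{itemize}
\item[(i)] There is $m$ such that $\|h\|_{L^2}\lesssim\|\nu*h\|_{H^m}$ for $h\in\D(I)$. If $\widehat\nu$ satisfies \eqref{eq:sob}, one can take the $m$ of \eqref{eq:sob}.
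\item[(ii)] For every $\sigma\in\R$ there are $m$ and $\theta\in\D((-\infty,r+1))$ such that
\[
\|h\|_{L^2(-1/2,1/2)}\lesssim\|\theta\,(\nu*h)\|_{H^m}+\|h\|_{H^\sigma},\qquad h\in\D(I).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S$ be a fundamental solution of $\nu$. If $\chi\in\D(\R)$ equals one on a large enough interval, then $h=(\chi S)*(\nu*h)$ on $I$. This gives the first claim.

Now assume \eqref{eq:sob}. If $\chi=1$ near $\supp\nu$, then
\begin{equation}\label{eq:repro}
\widehat\nu(\zeta)=\frac1{2\pi}\int_\R\widehat\nu(\eta)\,\widehat\chi(\zeta-\eta)\,d\eta,\qquad\zeta\in\mathbb C,
\end{equation}
so $|\widehat\nu{}'(\xi)|\lesssim\langle\xi\rangle^{-m}$ on $\R$. Hence, for some $c>0$, the set $G=\{\xi\in\R:|\widehat\nu(\xi)|\ge c\langle\xi\rangle^{-m}\}$ meets each interval of length $4$ in measure at least $c$. For such a set, the Logvinenko--Sereda theorem (see \cite{Kov}) states that $\|\widehat h\|_{L^2(\R)}\lesssim\|\widehat h\|_{L^2(G)}$ for $h\in\D(I)$. The right-hand side is $\lesssim\|\nu*h\|_{H^m}$.

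(ii) H\"ormander's theorem on singular supports \cite[Section 16.3]{H2} states that, when $\widehat\nu$ is slowly decreasing,
\[
\ch\ssupp h\subset\ch\ssupp(\nu*h)-\ch\ssupp\nu,\qquad h\in\E'(\R),
\]
where $\ch$ is the convex hull. Consider the Fr\'echet space of those $h\in H^\sigma\cap\E'(I)$ for which $\nu*h$ is smooth on $(-\infty,r+1)$. Its elements are therefore smooth on $(-\infty,1)$. By the closed graph theorem, restriction maps this space continuously into $L^2(-1/2,1/2)$.
\end{proof}

\section{Support type results}\label{sec:supp}

The results of this section take the place of a Paley--Wiener theorem.

\subsection{Supports}
We begin with an exact formula, which requires neither slow decrease nor any geometric hypothesis. Its case $T_\nu u=0$ is a uniqueness theorem of the kind known for mean periodic functions on Euclidean and symmetric spaces; see \cite{VV}.

\begin{proposition}\label{prop:supp}
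Let $u\in\D'(M)$. If $d(x,\supp u)>r$, then
\[
d(x,\supp u)=d(x,\supp T_\nu u)+r .
\]
\end{proposition}

\begin{proof}
Finite propagation speed gives the inequality $\le$. For the converse, first let $u$ be smooth, and take $0<\delta<d(x,\supp T_\nu u)$. There are $\eps>0$ and a neighbourhood $\omega$ of $x$ such that $d(y,\supp u)>r+\eps$ and $d(y,\supp T_\nu u)>\delta$ for $y\in\omega$.

Fix $y\in\omega$. The even function $h(t)=C(t)u(y)$ vanishes for $|t|\le r+\eps$, and $\nu*h$ vanishes for $|t|\le\delta$ by \eqref{eq:intertwine}. Let $h_+=h\,1_{(0,\infty)}$. Then $\nu*h_+$ vanishes for $t<\eps$ and equals $\nu*h$ for $t>-\eps$, so it vanishes for $t<\delta$. By Titchmarsh's theorem (\cite[Theorem 4.3.3]{H1}, after a cutoff on the right), left endpoints of supports add under convolution. As $\min\supp\nu=-r$, we get $h_+=0$ for $t<\delta+r$.

Thus $C(t)u=0$ on $\omega$ for $|t|<\delta+r$, and Theorem \ref{thm:tat} gives $u=0$ on $B(x,\delta+r)$. For general $u$, apply the smooth case to $R_\eps u$ and let $\eps\to0$.
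\end{proof}

\begin{corollary}\label{cor:supp}
Suppose that $\Omega$ is not compact, as is the case if it is non-trapping. Then $T_\nu$ is injective on $\E'(\Omega_r)$. For each compact $K\subset\Omega$ there is a compact $K'\subset\Omega_r$ such that
\[
u\in\E'(\Omega_r),\quad\supp T_\nu u\subset K\quad\Longrightarrow\quad\supp u\subset K'.
\]
\end{corollary}

\begin{proof}
Let $u\in\E'(\Omega_r)$. The closed $r$-neighbourhood of $\supp u$ is a compact subset of $\Omega$, so some point lies outside it. Proposition \ref{prop:supp} at that point gives injectivity.

Now let $\supp T_\nu u\subset K\ne\emptyset$, and put $V=\{x\notin K: d(x,\supp u)>r\}$. On $V$ we have
\[
d(x,\supp u)\ge r+d(x,K).
\]
So $V$ is both open and closed in $M\setminus K$, and it therefore contains every unbounded component of $M\setminus K$. Hence $\supp u$ lies in the union $\widehat K$ of $K$ and the bounded components of $M\setminus K$. The closed set $\widehat K$ is compact: given a bounded open neighbourhood of $K$, only finitely many components meet its boundary, and the others lie inside it.

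If $\Omega=M$, take $K'=\widehat K$. Otherwise note that $M\setminus\Omega\subset V$, and take
\[
K'=\{y\in\widehat K:\ d(y,M\setminus\Omega)\ge r+d(K,M\setminus\Omega)\}.\qedhere
\]
\end{proof}

\subsection{Singularities}
We next transfer Lemma \ref{lem:line} to $M$ along geodesics.

\begin{proposition}\label{prop:reg}
Let $\Omega$ be non-trapping, $\widehat\nu$ slowly decreasing, and $K\subset\Omega_r$ compact. There is $m$ such that, for every $s\in\R$, each $u\in\E'(K)$ with $T_\nu u\in H^{s+m}$ belongs to $H^s$ and satisfies
\begin{equation}\label{eq:apriori}
\|u\|_s\lesssim\|T_\nu u\|_{s+m}.
\end{equation}
If $\widehat\nu$ satisfies \eqref{eq:sob}, one can take the $m$ of \eqref{eq:sob}.
\end{proposition}

\begin{proof}
No half-geodesic stays in a compact subset of $\Omega$, since a limit point of its lift to $S^*M$ would generate a complete geodesic in that subset. So for each $p\in S^*M$ over $K$ there are $t_-<0<t_+$ with $d(\gamma_p(t_\pm),K)>r$. Choose $\eps>0$ and an open neighbourhood $\Gamma$ of $p$ such that
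\[
\gamma_q(t)\notin K\qquad\text{for }q\in\Gamma,\quad |t-t_\pm|\le r+3\eps .
\]
Finitely many such $\Gamma$ cover the part of $S^*M$ over $K$. Let $I$ contain the corresponding intervals $[t_--r-3\eps,t_++r+3\eps]$, and let $m$ be given by Lemma \ref{lem:line}(i).

Fix one $\Gamma$, and let $A\in\Psi^0$ have $\WF'A\subset\Gamma$. Put $W(t)=AU(t)u$ and $v=\widehat\nu(P)u$. Then $v-T_\nu u$ is smooth and $\nu*W=AU(\cdot)v$. By (P2), $W$ is smooth in $(t,x)$ for $|t-t_\pm|<r+3\eps$. Choose
\begin{align*}
&\chi\in\D((t_--r-3\eps,\,t_++r+3\eps)),&&\chi=1\text{ on }[t_--r-2\eps,\,t_++r+2\eps],\\
&\chi_1\in\D((t_--\eps,\,t_++\eps)),&&\chi_1=1\text{ on }[t_-,t_+],
\end{align*}
and put $h=\chi W$. Then $\nu*h=\nu*W$ near $\supp\chi_1$, while $\nu*h$ is smooth in $(t,x)$ for $t>t_+-\eps$ and for $t<t_-+\eps$. Therefore
\begin{equation}\label{eq:key}
\nu*h-\chi_1AU(\cdot)v\in\D(\R\times M).
\end{equation}
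By \eqref{eq:mixed}, $\|\nu*h\|_{m,s}<\infty$. Each coefficient $h_j$ lies in $\D(I)$. Applying Lemma \ref{lem:line}(i) to these coefficients and summing, we get $\|h\|_{0,s}<\infty$.

Thus $AU(t)u\in H^s$ for almost every $t$ near $0$. If $A$ is elliptic at $q$, take such a $t$ so small that $A$ is elliptic at $\Phi_{-t}q$. Then (P1) shows that $u$ is $H^s$ at $q$. Since $\Gamma$ and $A$ were arbitrary, $u\in H^s$.

The closed graph theorem, applied to the Banach space $\{u\in H^{s-1}\cap\E'(K):T_\nu u\in H^{s+m}\}$, now gives
\[
\|u\|_s\lesssim\|T_\nu u\|_{s+m}+\|u\|_{s-1}.
\]
If \eqref{eq:apriori} failed, there would be $u_k\in\E'(K)$ with $\|u_k\|_s=1$ and $\|T_\nu u_k\|_{s+m}\to0$. By Rellich's theorem a subsequence would converge in $H^{s-1}$, and by the last estimate its limit would be a nonzero solution of $T_\nu u=0$. This contradicts Corollary \ref{cor:supp}.
\end{proof}

\begin{proposition}\label{prop:sing}
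Let $M$ be non-trapping and pseudoconvex, and let $\widehat\nu$ be slowly decreasing. For each compact $K\subset M$ there is a compact $K'$, empty if $K$ is empty, such that
\[
u\in\E'(M),\quad\ssupp T_\nu u\subset K\quad\Longrightarrow\quad\ssupp u\subset K'.
\]
\end{proposition}

\begin{proof}
Let $p\in\WF(u)$. We claim that $\gamma_p(t_1)\in K$ for some $t_1\le r+1$. Suppose not, and repeat the construction of the previous proof for $p$ and the compact set $\supp u$. Take $A$ elliptic at $p$, with $\WF'A$ so small that $\Phi_t(\WF'A)$ lies over $M\setminus K$ for $t_--\eps\le t\le r+1$. By (P2) and \eqref{eq:key}, $\nu*h$ is smooth on $(-\infty,r+1)\times M$.

Given $s$, choose $\sigma$ with $u\in H^{s+\sigma}$. Lemma \ref{lem:line}(ii), applied to each $h_j$, and \eqref{eq:mixed} yield
\[
\int_{-1/2}^{1/2}\|h(t)\|_s^2\,dt\lesssim\|\theta\,(\nu*h)\|_{m,s}^2+\|h\|_{\sigma,s}^2<\infty .
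\]
As before, $u$ is $H^s$ at every elliptic point of $A$. Since $A$ does not depend on $s$, we get $p\notin\WF(u)$. This contradiction proves the claim.

The reflected form of Lemma \ref{lem:line}(ii) shows in the same way that $\gamma_p(t_2)\in K$ for some $t_2\ge-r-1$. If $t_1\le0\le t_2$, then $\gamma_p(0)$ lies on a geodesic segment with endpoints in $K$. Otherwise $d(\gamma_p(0),K)\le r+1$. In both cases $\gamma_p(0)$ belongs to a compact set independent of $u$.
\end{proof}

\section{Slow decrease implies surjectivity}\label{sec:suff}

We now prove the sufficiency statements, for smooth functions, Sobolev spaces and distributions in turn.

\begin{theorem}\label{thm:smooth}
If $\Omega$ is non-trapping and $\widehat\nu$ is slowly decreasing, then $T_\nu(\E(\Omega))=\E(\Omega_r)$.
\end{theorem}

\begin{proof}
A continuous linear map between Fr\'echet spaces is onto if its transpose is injective with weak* closed range. For separable spaces, sequential weak* closedness suffices by the Krein--\v Smulian theorem; see \cite[Chapter IV, 6.4 and 7.7]{Sch}.

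Injectivity is part of Corollary \ref{cor:supp}. Let $u_k\in\E'(\Omega_r)$ and $T_\nu u_k\to v$ in $\E'(\Omega)$. By the Banach--Steinhaus theorem, the $T_\nu u_k$ are supported in one compact subset of $\Omega$ and are bounded in some $H^s$. By Corollary \ref{cor:supp} and Proposition \ref{prop:reg}, the $u_k$ are supported in one compact $K'\subset\Omega_r$ and are bounded in some $H^{s-m}$. A weak limit point $u\in\E'(K')$ satisfies $T_\nu u=v$.
\end{proof}

\begin{remark}
On $NA$, the Laplacian involves the variable in $\mathfrak v$ only through its norm, its Euclidean Laplacian and rotation vector fields. So averaging over the spheres of $\mathfrak v$ commutes with $\Delta$, and hence with $c_\mu$. Thus $\mathfrak v$-radial data have $\mathfrak v$-radial solutions, and Theorem \ref{thm:smooth} contains the surjectivity theorem of \cite{Pap}.
\end{remark}

\begin{theorem}\label{thm:sobsuff}
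If $\Omega$ is non-trapping and $\widehat\nu$ satisfies \eqref{eq:sob}, then $T_\nu(H^s_\loc(\Omega))=H^{s+m}_\loc(\Omega_r)$ for all $s\in\R$.
\end{theorem}

\begin{proof}
The inclusion $\subset$ follows from the upper bound in \eqref{eq:sob} and finite propagation speed. Let $g\in H^{s+m}_\loc(\Omega_r)$, and exhaust $\Omega_r$ by open sets $\omega_j\Subset\omega_{j+1}$. By Proposition \ref{prop:reg},
\[
|\langle g,\phi\rangle|\lesssim\|\phi\|_{-s-m}\lesssim\|T_\nu\phi\|_{-s},\qquad\phi\in\D(\omega_{j+1}),
\]
with constants depending on $j$. The Hahn--Banach theorem gives $f_j\in H^s(M)$ with $T_\nu f_j=g$ on $\omega_{j+1}$.

Put $d_j=f_{j+1}-f_j$. Take $\eps_j$ so small that $\|d_j-R_{\eps_j}d_j\|_s\le2^{-j}$ and $R_{\eps_j}T_\nu d_j=0$ on $\omega_j$. Then $f=f_1+\sum_j(d_j-R_{\eps_j}d_j)$ belongs to $H^s(M)$, and on $\Omega_r$
\[
g-T_\nu f=\sum_jR_{\eps_j}T_\nu d_j .
\]
This is a locally finite sum of smooth functions, so it lies in $T_\nu(\E(\Omega))$ by Theorem \ref{thm:smooth}.
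\end{proof}

\begin{theorem}\label{thm:dist}
Let $M$ be non-trapping and pseudoconvex, and let $\widehat\nu$ be slowly decreasing. Then $T_\nu$ is a topological embedding of $\D(M)$ into itself, and $T_\nu(\D'(M))=\D'(M)$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by the Hahn--Banach theorem. For the first we use H\"ormander's induction \cite[Section 10.7]{H2}. Given a continuous seminorm $\mathfrak p\ge\|\cdot\|_0$ on $\D(M)$, we must find another one, $\mathfrak q$, with
\begin{equation}\label{eq:semi}
\mathfrak p(\phi)\le\mathfrak q(T_\nu\phi).
\end{equation}
Choose exhaustions $(K_j)_{j\ge0}$ and $(K_j')_{j\ge0}$ of $M$ by compact sets, each contained in the interior of the next, which are empty for $j=0,1$. By Corollary \ref{cor:supp} and Proposition \ref{prop:sing}, we can arrange that the implications in both statements hold for each pair $(K_j,K_j')$.

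Let $j\ge1$ and $\eps>0$, and suppose that \eqref{eq:semi} holds on $\D(K'_j)$. We claim that there is a continuous seminorm $\mathfrak q'$ on $\E(M\setminus K_{j-1})$ such that
\[
\mathfrak p(\phi)\le(1+\eps)\,\mathfrak q(T_\nu\phi)+\mathfrak q'(T_\nu\phi),\qquad\phi\in\D(K'_{j+1}).
\]
If not, there are $\phi_k\in\D(K'_{j+1})$ with
\[
\mathfrak p(\phi_k)=1+\eps,\qquad\mathfrak q(T_\nu\phi_k)\le1,\qquad T_\nu\phi_k\to0\ \text{ in }\E(M\setminus K_{j-1}).
\]
This sequence is bounded in the Fr\'echet space of all $u\in L^2\cap\E'(K'_{j+1})$ for which $T_\nu u$ is smooth off $K_{j-1}$. By Proposition \ref{prop:sing} and the closed graph theorem, restriction maps that space continuously into $\E(M\setminus K'_{j-1})$. Passing to a subsequence, we may assume that $\phi_k$ converges to some $u$ weakly in $L^2$, and in $\E(M\setminus K'_{j-1})$. Then $\supp T_\nu u\subset K_{j-1}$, so $\supp u\subset K'_{j-1}$.

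Take $\chi\in\D(K'_j)$ equal to one near $K'_{j-1}$. Then $(1-\chi)\phi_k\to0$ in $\D(M)$, and
\[
1+\eps=\lim_k\mathfrak p(\chi\phi_k)\le\limsup_k\mathfrak q(T_\nu(\chi\phi_k))\le1 .
\]
This contradiction proves the claim.

Start with $\mathfrak q_1=0$ and use the claim to define $\mathfrak q_{j+1}=(1+2^{-j})\mathfrak q_j+\mathfrak q_j'$. On $\D(K_{j-1})$ the increasing limit $\mathfrak q=\lim_i\mathfrak q_i$ is a constant multiple of $\mathfrak q_j$. So $\mathfrak q$ is a continuous seminorm on $\D(M)$, and it satisfies \eqref{eq:semi} for all $\phi$.
\end{proof}

\section{Surjectivity implies slow decrease}\label{sec:nec}

In this section we show that slow decrease and each of the geometric hypotheses are necessary, and we finish the proofs of the theorems stated in the introduction.

\subsection{A lower bound along geodesics}

\begin{lemma}\label{lem:baire}
If $T_\nu(\D'(\Omega))\supset\D(\Omega_r)$, then for each compact $K\subset\Omega_r$ there is $m\ge0$ with
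\begin{equation}\label{eq:est}
\|\phi\|_0\lesssim\|T_\nu\phi\|_m,\qquad\phi\in\D(K).
\end{equation}
\end{lemma}

\begin{proof}
Each $g\in\D(K)$ has the form $T_\nu f$. So there is an integer $k$ with $|\langle g,\phi\rangle|\le k\|T_\nu\phi\|_k$ for all $\phi\in\D(K)$. For fixed $k$, these $g$ form a closed, convex, symmetric subset of $\D(K)$. By Baire's theorem one such set is a neighbourhood of $0$. Hence $|\langle g,\phi\rangle|\lesssim\|g\|_k\|T_\nu\phi\|_k$ for some $k$. Applying this to the pair $\overline\phi$, $(1-\Delta)^k\phi$ gives $\|\phi\|_k\lesssim\|T_\nu\phi\|_{3k}$.
\end{proof}

We test \eqref{eq:est} on oscillating functions. Let $a\in\D(M)$ with $\|a\|_0=1$, and let $\beta$ be real and smooth with $|d\beta|=1$ near $\supp a$. For $\lambda\ge1$ put $u_\lambda=ae^{i\lambda\beta}$. Iterating the identity
\[
(L-\lambda^2)(ae^{i\lambda\beta})=\big(La-i\lambda(2\nabla\beta\cdot\nabla a+a\Delta\beta)\big)e^{i\lambda\beta},
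\]
we get $\|(L-\lambda^2)^ku_\lambda\|_0\lesssim\lambda^k$. Let $\pi_\lambda$ be the spectral measure of $u_\lambda$ for $\sqrt L$, a probability measure on $\Sigma$. As $|\xi+\lambda|\ge\lambda$ on $\Sigma$, we obtain, for each $k$ and $s$ and uniformly in $\lambda$,
\begin{equation}\label{eq:moments}
\int_\Sigma\langle\xi-\lambda\rangle^{2k}\,d\pi_\lambda(\xi)\lesssim1,\qquad\text{and hence}\qquad\|u_\lambda\|_s\asymp\lambda^s .
\end{equation}

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:est} with $m\ge0$, and let $|\widehat\nu(\xi)|\lesssim\langle\xi\rangle^\kappa$ on $\R$ with $\kappa\ge0$. If the interior of $K$ contains a geodesic segment of length $2\ell>0$, then for large $\lambda$
\[
\sup\Big\{|\widehat\nu(\xi)|:\ \xi\in\R,\ |\xi-\lambda|\le\frac{3(m+\kappa+1)}{\ell}\log\lambda\Big\}\gtrsim\lambda^{-m}.
\]
The segment may overlap itself, and the implied constant may depend on it.
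\end{proposition}

\begin{proof}
Write the segment as $\gamma_p([-\ell,\ell])$, and take $\chi\in\D(K)$ equal to one near it. By (P2) there is $B\in\Psi^0$ with $p\notin\WF'(1-B)$ such that $(1-\chi)C(t)B$ has a smooth kernel for $|t|\le\ell$.

Let $\beta$ be the distance from $\gamma_p(-\delta)$, with $\delta>0$ small, so that $d\beta=p$ at $\gamma_p(0)$. Take $a$ supported so close to $\gamma_p(0)$ that $d\beta$ avoids $\WF'(1-B)$ on $\supp a$. By nonstationary phase, $(1-B)u_\lambda\to0$ in $C^\infty$, and smoothing operators also send $u_\lambda$ to $0$ in $C^\infty$. Therefore, as $\lambda\to\infty$,
\begin{equation}\label{eq:conf}
(1-\chi)C(t)u_\lambda\to0\quad\text{in }\D(M),\text{ uniformly for }|t|\le\ell .
\end{equation}

Put
\[
k=\lceil(m+\kappa+1)\log\lambda\rceil,\qquad G(\xi)=\Big(\frac{\sin(\ell\xi/k)}{\ell\xi/k}\Big)^k .
\]
The function $G$ is the Fourier transform of a probability measure on $[-\ell,\ell]$. So $\widehat w(\xi)=G(\xi-\lambda)+G(\xi+\lambda)$ defines an even measure $w$ on $[-\ell,\ell]$ of total variation at most $2$. Let $\phi_\lambda=T_wu_\lambda$. By \eqref{eq:conf}, $(1-\chi)\phi_\lambda\to0$ in $\D(M)$. Applying \eqref{eq:est} to $\chi\phi_\lambda$, we get
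\[
\|\phi_\lambda\|_0\lesssim\|T_\nu\phi_\lambda\|_m+o(1).
\]
Since $\widehat w(\lambda+\cdot)\to1$ locally uniformly on $\R$, \eqref{eq:moments} gives $\liminf\|\phi_\lambda\|_0\ge1$.

Let $J=\{\xi\in\R:|\xi-\lambda|\le ek/\ell\}$. For large $\lambda$ we have $|\widehat w|\le2$ on $J$ and $|\widehat w|\lesssim e^{-k}$ on $\Sigma\setminus J$. Hence
\[
\|T_\nu\phi_\lambda\|_m\lesssim\lambda^m\sup_J|\widehat\nu|+e^{-k}\|u_\lambda\|_{m+\kappa}\lesssim\lambda^m\sup_J|\widehat\nu|+\lambda^{-1}.
\]
As $e<3$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riem}(i)]
Apply Lemma \ref{lem:baire} and Proposition \ref{prop:lower} to a small closed ball $K\subset\Omega_r$. This gives the required bound for large positive $\xi$. It extends to all real $\xi$ because $\widehat\nu$ is even, entire and not identically zero.
\end{proof}

\subsection{The geometric conditions}
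When a geodesic is trapped, $\ell$ in Proposition \ref{prop:lower} is arbitrary while $m$ stays fixed. This forces more than slow decrease, as one sees from functions with zeros of logarithmic multiplicity. Examples of that kind are known (see \cite{Gru} and the references there); we include a short construction.

\begin{lemma}\label{lem:example}
There is an even distribution supported in $[-\pi,\pi]$ whose Fourier transform $F$ is slowly decreasing and satisfies
\[
|F(\xi)|\lesssim4^{5j}\eps^{2j}\qquad\text{for }|\xi-4^j|\le2\eps j,\quad 0<\eps<1,\quad j\ge1 .
\]
\end{lemma}

\begin{proof}
Set
\[
F(\zeta)=\frac{\sin\pi\zeta}{\pi\zeta}\prod_{j\ge1}\Pi_j(\zeta-4^j)\,\Pi_j(\zeta+4^j),\qquad\Pi_j(z)=\prod_{l=1}^j\frac{z^2}{z^2-l^2}.
\]
For $|z|\ge2j$ we have $|\log\Pi_j(z)|\le2j^3|z|^{-2}\le j/2$, and $\Pi_j(z)\ge1$ if $z$ is also real. So the product converges. Its poles are simple and lie at nonzero integers, so $F$ is entire, and it is clearly even.

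The discs $D_j^\pm=\{|\zeta\mp4^j|<2j\}$ lie in the discs $\{|\zeta\mp4^j|<4^j/2\}$, whose closures are disjoint. Let $\zeta$ be outside all the $D_j^\pm$. It belongs to at most one of the larger discs, and the corresponding factor has modulus at most $e^{j/2}\le|\zeta|$. The product of the other factors is bounded. Hence $|F(\zeta)|\lesssim e^{\pi|\operatorname{Im}\zeta|}$ outside the $D_j^\pm$. By the maximum principle, $|F|\lesssim e^{2\pi j}\le4^{5j}$ on $D_j^\pm$. The Paley--Wiener--Schwartz theorem now gives the assertion on the support.

Each real $\xi$ is within $O(\log(2+|\xi|))$ of a point $\eta\in\mathbb Z+\frac12$ outside the $D_j^\pm$, and there $|F(\eta)|\ge1/(\pi|\eta|)$. So $F$ is slowly decreasing. Finally, $F$ vanishes to order at least $2j$ at $4^j$, and the stated bound is the Schwarz lemma on $D_j^+$.
\end{proof}

\begin{proposition}\label{prop:trap}
If a compact subset of $\Omega$ contains a complete geodesic, then there is $\nu$ such that $\widehat\nu$ is slowly decreasing and $\D(\Omega_r)\not\subset T_\nu(\D'(\Omega))$.
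\end{proposition}

\begin{proof}
Take a compact $K\subset\Omega$ whose interior contains the geodesic. Put $\widehat\nu(\xi)=F(\delta\xi)$, with $F$ as in Lemma \ref{lem:example} and $\delta>0$ so small that $K\subset\Omega_{\pi\delta}\subset\Omega_r$. If the inclusion held, Lemma \ref{lem:baire} would give \eqref{eq:est} for some $m$.

Let $\eps=2^{-m-6}$ and $\lambda=4^j/\delta$. Then $|\widehat\nu(\xi)|\lesssim\lambda^{-m-1}$ for $|\xi-\lambda|\le2\eps j/\delta$. Since $j\asymp\log\lambda$, this contradicts Proposition \ref{prop:lower} when $\ell$ is fixed large enough and $j\to\infty$.
\end{proof}

The next two proofs use the following fact. For $p\in S^*M$ and $s\in\R$ there is a distribution of arbitrarily small support, with wave front set $\{p\}$, which is not $H^s$ at $p$. To obtain one, take a distribution with this wave front set \cite[Theorem 8.1.4]{H1}, cut it off, and apply a high power of $\Delta$.

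\begin{proposition}\label{prop:proper}
If $r>0$ and $\Omega\ne M$, then $T_\nu(\D'(\Omega))\neq\D'(\Omega_r)$.
\end{proposition}

\begin{proof}
Take $y\in\Omega_r$ and a shortest geodesic from $y$ to $M\setminus\Omega$, of length $D>r$. Let $x$ be its point at distance $D-r$ from $y$. Then $x\notin\Omega_r$, while the points before $x$ belong to $\Omega_r$. Let $p\in S_x^*M$ be orthogonal to this geodesic. A broken geodesic does not minimize length, so
\[
\gamma_p([-r,r])\subset B(y,D)\subset\Omega .
\]
Choose $p_j\to p$ with distinct base points in $\Omega_r$. Choose $g_j\in\E'(\Omega_r)$ with disjoint supports tending to $x$, such that $g_j$ is not $H^{-j}$ at $p_j$. Then $g=\sum g_j\in\D'(\Omega_r)$.

Suppose that $g=T_\nu f$ with $f\in\D'(\Omega)$, and take $\chi\in\D(\Omega)$ equal to one near $\gamma_p([-r,r])$. Then $T_\nu(\chi f)\in H^s$ for some $s$. By (P3), $p_j\notin\WF(T_\nu((1-\chi)f))$ for large $j$. So $g$ is $H^s$ at $p_j$ for all large $j$, a contradiction.
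\end{proof}

\begin{proposition}\label{prop:pseudo}
If $M$ is non-trapping and $\cos\sqrt L$ is onto on $\D'(M)$, then $M$ is pseudoconvex.
\end{proposition}

\begin{proof}
Otherwise there are a compact set $K$ and segments $\gamma_{p_j}([-k_j,l_j])$ with endpoints in $K$, such that $x_j=\gamma_{p_j}(0)$ tends to infinity. Prolonging the segments by at most $2$ at each end and enlarging $K$, we may take $k_j$ and $l_j$ to be odd positive integers. Passing to a subsequence, we may assume that $x_i$ is not on the $j$th segment for $i>j$.

Choose successively $s_j\le-j$ with $g_1,\dots,g_{j-1}\in H^{s_j}$, and then $g_j\notin H^{s_j}$ supported in $B(x_j,1)$ with $\WF(g_j)=\{p_j\}$. Put $g=\sum g_j$. Then $g$ is not $H^{s_j}$ at $p_j$. As $M$ has no closed geodesic, $g$ is $H^{s_j}$ at $\Phi_tp_j$ for every nonzero $t\in[-k_j,l_j]$.

Suppose that $g=C(1)f$, and fix $j$ so large that $f$ is $H^{s_j}$ near $K$. By (P1), any two of the following three statements imply the third:
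\[
g\text{ is }H^{s_j}\text{ at }q;\qquad f\text{ is }H^{s_j}\text{ at }\Phi_1q;\qquad f\text{ is }H^{s_j}\text{ at }\Phi_{-1}q .
\]
Starting from the two ends of the $j$th segment and moving inwards in steps of length $2$, we find that $f$ is $H^{s_j}$ at $\Phi_{\pm1}p_j$. Hence $g$ is $H^{s_j}$ at $p_j$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:riem}(ii) and (iii)]
Part (ii) is Theorem \ref{thm:smooth} together with Proposition \ref{prop:trap}. In (iii), sufficiency is Theorem \ref{thm:dist}. For necessity, note that $\xi\mapsto\cos(r\xi)$ is slowly decreasing. Proposition \ref{prop:proper}, with $r$ small, gives $\Omega=M$. Proposition \ref{prop:trap} shows that $M$ is non-trapping, and Proposition \ref{prop:pseudo} that it is pseudoconvex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:abel}, $c_\mu=T_\nu$ with $\widehat\nu=\widetilde\mu$. Recall that $X$ is pseudoconvex and that its open subsets are non-trapping. So Theorem \ref{thm:riem} gives the equivalence of (a), (b), (c) and (f). Theorem \ref{thm:dist} gives (a)$\Rightarrow$(e), the Hahn--Banach theorem gives (e)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is trivial. The last assertion of the theorem is Proposition \ref{prop:proper}.

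Assume (d). Then $\phi(o)=\langle S,T_\nu\phi\rangle$, so there is an integer $k\ge0$ such that $|\phi(o)|\lesssim\|T_\nu\phi\|_{2k}$ on $\D(\overline B(o,2))$. Let $K=\overline B(o,1)$. For $\phi\in\D(K)$ and $x\in K$,
\[
|\phi(x)|=|\tau_x\phi(o)|\lesssim\|\tau_xT_\nu\phi\|_{2k}\le\|T_\nu\phi\|_{2k}.
\]
Thus \eqref{eq:est} holds, and Proposition \ref{prop:lower} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Sufficiency is Theorem \ref{thm:sobsuff}. Conversely, let $c_\mu$ map $H^s_\loc(\Omega)$ onto $H^{s+m}_\loc(\Omega_r)$. It is continuous by the closed graph theorem, and it multiplies $e^{(i\lambda-\rho)b}$ by $\widetilde\mu(\lambda)$. So \eqref{eq:moments}, with $\beta=b$, gives $|\widetilde\mu(\lambda)|\lesssim\langle\lambda\rangle^{-m}$ on $\R$.

Let $K\subset\Omega_r$ be a closed ball. For each $g\in H^{s+m}(X)$, surjectivity gives $|\langle g,\phi\rangle|\le C_g\|c_\mu\phi\|_{-s}$ on $\D(K)$. By uniform boundedness, $\|\phi\|_{-s-m}\lesssim\|c_\mu\phi\|_{-s}$ on $\D(K)$. Taking $\phi=u_\lambda$, we get
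\[
1\lesssim\int_\Sigma|\lambda^m\widetilde\mu(\xi)|^2\,\langle\xi-\lambda\rangle^{2|s|}\,d\pi_\lambda(\xi).
\]
Here $|\lambda^m\widetilde\mu(\xi)|\lesssim\langle\xi-\lambda\rangle^{|m|}$. By \eqref{eq:moments}, the region $|\xi-\lambda|>\Lambda$ therefore contributes $O(\Lambda^{-2})$. Fixing $\Lambda$ large, we see that the entire functions $z\mapsto\lambda^m\widetilde\mu(\lambda+z)$, $\lambda\ge1$, have suprema over $|z|\le\Lambda$ which are bounded below.

By \eqref{eq:repro} these functions form a normal family. None of its limits is identically zero, so none vanishes on all of $[-1,1]$. This gives the lower bound in \eqref{eq:sob}.
\end{proof}

\section{Mean value operators}\label{sec:mean}

Let $X$ be as in Theorem \ref{thm:main} and let $t>0$. The operator $\mathcal M_t$ is convolution with the normalized measure on the sphere of radius $t$, whose spherical transform is $\lambda\mapsto\varphi_\lambda(t)$. It is onto on smooth functions on rank one symmetric spaces \cite{CGK}, and on $\mathfrak v$-radial smooth functions on $NA$ \cite{Pap}. We can now describe its range on every open set.

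\begin{proposition}
Let $\Omega\subset X$ be open with $\Omega_t\neq\emptyset$. Then, for all $s\in\R$,
\[
\mathcal M_t(\E(\Omega))=\E(\Omega_t),\qquad\mathcal M_t(H^s_\loc(\Omega))=H_\loc^{s+\frac{n-1}2}(\Omega_t).
\]
Moreover, $\mathcal M_t(\D'(\Omega))=\D'(\Omega_t)$ if and only if $\Omega=X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:asymp} below, the even entire function $\lambda\mapsto\varphi_\lambda(t)$ satisfies \eqref{eq:sob} with $m=(n-1)/2$. In particular it is slowly decreasing. Now apply Theorems \ref{thm:main} and \ref{thm:sob}.
\end{proof}

It remains to prove the asymptotics, which follow from the classical comparison with Bessel functions.

\begin{lemma}\label{lem:asymp}
There is $c_n>0$ such that, for fixed $t>0$ and $\lambda\to+\infty$,
\[
c_n\,\lambda^{\frac{n-1}2}\,\Theta(t)^{\frac12}\,\varphi_\lambda(t)=\cos\Big(\lambda t-\frac{(n-1)\pi}4\Big)+O(\lambda^{-1}).
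\]
\end{lemma}

\begin{proof}
Let $\alpha=n/2-1$, $\mathcal J(z)=\sqrt{\pi z/2}\,J_\alpha(z)$ and $\mathcal Y(z)=\sqrt{\pi z/2}\,Y_\alpha(z)$. The function $s^{1-n}\Theta(s)$ is smooth, even and positive. Choose $c_n$ so that $y(s)=c_n\lambda^{(n-1)/2}\Theta(s)^{1/2}\varphi_\lambda(s)$ is asymptotic to $\mathcal J(\lambda s)$ as $s\to0$. The radial equation $\varphi''+(\Theta'/\Theta)\varphi'+(\lambda^2+\rho^2)\varphi=0$ becomes
\[
y''+\Big(\lambda^2-\frac{\alpha^2-1/4}{s^2}\Big)y=Vy,
\]
where $V$ is bounded on $(0,t]$ and independent of $\lambda$. Variation of constants gives
\[
y(s)=\mathcal J(\lambda s)+\frac1\lambda\int_0^s\big[\mathcal Y(\lambda s)\mathcal J(\lambda\sigma)-\mathcal J(\lambda s)\mathcal Y(\lambda\sigma)\big]V(\sigma)y(\sigma)\,d\sigma .
\]
The weight $\omega(s)=\min(1,\lambda s)^{(n-1)/2}$ is nondecreasing, and $|\mathcal J(\lambda s)|\lesssim\omega(s)$, $|\mathcal Y(\lambda s)|\lesssim1/\omega(s)$. Hence
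\[
\sup_{0<s\le t}\frac{|y(s)-\mathcal J(\lambda s)|}{\omega(s)}\lesssim\frac1\lambda\sup_{0<s\le t}\frac{|y(s)|}{\omega(s)}<\infty .
\]
For large $\lambda$ the last supremum is therefore bounded, and $y(t)=\mathcal J(\lambda t)+O(\lambda^{-1})$. Finally, $\mathcal J(z)=\cos(z-(n-1)\pi/4)+O(z^{-1})$ as $z\to+\infty$.
\end{proof}

\end{document}
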